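\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\aco}{aco}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{A short proof of Karasev's theorem on Minkowski sums in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Minkowski sum, angular convexity}
\subjclass[2020]{52A10, 52A30}

\begin{abstract}
Karasev proved that, for every $\beta<\pi$, the simple polygons whose boundary never turns back by more than $\beta$ form a class closed under Minkowski addition. We give a short proof. The absence of holes and the bound on the turning both follow from one elementary estimate for the argument of a sum of moving vectors.
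\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the following operation on plane sets.

\begin{defn}
For $K, L\subset\mathbb R^2$, the set $K+L=\{a+b : a\in K,\ b\in L\}$ is their \emph{Minkowski sum}.
\end{defn}

A sum of two simple polygons may have holes. A hole in $K+(-L)$ means that $L$ can be placed so that it misses $K$ and yet cannot escape by translations; the survey~\cite{ah2024} discusses this question and its algorithmic difficulty. One therefore looks for conditions on the summands that exclude holes.

Choi~\cite{choi2002} showed that sums of what he calls semi-convex domains, which may have curved boundaries, are homeomorphic to a disc. (We take this description from the abstract of his memoir.) Karasev~\cite{kar2010} obtained a quantitative result for polygons. It uses the \emph{angular convexity} $\aco K\le 0$, the least rotation of an anticlockwise arc of $\partial K$, which is recalled in Section~\ref{definitions}. Our aim is to give a short proof of this result.

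\begin{thm}[Karasev]
\label{main}
If simple polygons $K$ and $L$ both have angular convexity greater than $-\pi$, then their Minkowski sum is also a simple polygon, and
$$
\aco (K+L) \ge \min\{\aco K, \aco L\}.
$$
\end{thm}

Holes are ruled out by the following separation property, which we establish directly for the sum.

\begin{thm}
\label{sep}
For $K$ and $L$ as above, every point outside $K+L$ is the apex of an open angle of measure $\pi+\min\{\aco K,\aco L\}$ that misses $K+L$.
\end{thm}

The proof in~\cite{kar2010} controls the rotation of a ``sorted sum'' of two polylines, removes the loops of this sum, obtains a separation theorem by smoothing and a degree argument, and finally excludes holes by following a generic deformation $K+tL$. None of these steps is needed here. In place of the rotation of a path we estimate the direction in which its points are seen from outside. This estimate (Lemma~\ref{estimate}) is indifferent to self-intersections and degeneracies. With a fixed observer it gives Theorem~\ref{sep}, and with a moving observer it gives the inequality of Theorem~\ref{main}.

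Several ideas are borrowed. Passing from two points of the sum to boundary arcs of the summands, and then merging the edges of these arcs as one does for convex polygons, is due to Karasev. We merge by a different rule, using the running maximum of the slope. Replacing a slope by its running maximum is a device from Kaplan's work on close-to-convex functions~\cite{kap1952}. Following the argument of a chord over a simply connected parameter space goes back to Hopf~\cite{hopf1935}.

\section{Angular convexity and slopes}
\label{definitions}

We identify the plane with $\mathbb C$. An \emph{argument} of a vector $v\neq0$ is any real $\theta$ with $v=|v|e^{\mathrm i\theta}$, and a \emph{slope} of a directed segment is an argument of its vector. A vector $v$ \emph{points to the left} of $\theta$ if $\Imag(e^{-\mathrm i\theta}v)\ge0$. All angles are real numbers, not classes modulo $2\pi$.

A \emph{simple polygon} is the compact region bounded by a simple closed polyline; it is homeomorphic to a disc. A product of discs and segments is simply connected, so every continuous nowhere vanishing complex function on such a product has a continuous argument.

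Let $K$ be a simple polygon with $n$ vertices. List them anticlockwise as an $n$-periodic sequence $(v_i)_{i\in\mathbb Z}$, and choose slopes $\theta_i$ of the edges $e_i=v_iv_{i+1}$ so that $|\theta_{i+1}-\theta_i|<\pi$. Then $\theta_{i+n}=\theta_i+2\pi$, and $\theta_j-\theta_i$ is the \emph{rotation} of the arc $e_i,\dots,e_j$.

\begin{defn}
The \emph{angular convexity} of $K$ is
$$
\aco K=\min_{i\le j}\,(\theta_j-\theta_i).
$$
\end{defn}

A full circuit adds $2\pi$ to the rotation, so only simple arcs matter for the minimum. Thus the definition agrees with that of~\cite{kar2010}. Subdividing an edge does not change $\aco K$.

\begin{defn}
A number $\sigma$ is a \emph{support slope} of $K$ at $c\in K$ if $z-c$ points to the left of $\sigma$ for all $z\in K$ close enough to $c$.
\end{defn}

\section{The argument of a sum of polylines}

Fix $\beta\in[0,\pi)$ and put $\eta=(\pi-\beta)/2>0$. The polylines in this section may intersect or retrace themselves, and may consist of a single point.

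\begin{defn}
\label{st}
A directed polyline is a \emph{$(\sigma,\tau)$-polyline} if its consecutive edges have slopes $\alpha_1,\dots,\alpha_r$ such that no term of the sequence
$$
\sigma,\ \alpha_1,\ \dots,\ \alpha_r,\ \tau
$$
exceeds a later term by more than $\beta$.
\end{defn}

\begin{lem}
\label{arc}
Let $K$ be a simple polygon with $\aco K\ge-\beta$, having support slopes $\sigma$ at $c$ and $\tau$ at $a$. If $\tau>\sigma+\beta$, then $\partial K$ contains a $(\sigma,\tau)$-polyline from $c$ to $a$.
\end{lem}

\begin{proof}
The points $c$ and $a$ lie on $\partial K$, and we may take them to be vertices. Near $v_i$ the polygon is the sector of directions $[\theta_i,\theta_{i-1}+\pi]$. If $c=v_i$, this interval is contained in $[\sigma,\sigma+\pi]$ up to a shift by a multiple of $2\pi$, and we remove the shift by changing $i$ by a multiple of $n$. Doing the same for $a=v_j$, we get
$$
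\theta_{i-1}\le\sigma\le\theta_i,\qquad \theta_{j-1}\le\tau\le\theta_j.
$$
If $j<i$, then
\begin{equation}
\label{chain}
\tau\le\theta_j\le\theta_{i-1}+\beta\le\sigma+\beta,
\end{equation}
contrary to the hypothesis. So $i\le j$. The polyline $v_i\dots v_j$ is as required: its slopes never drop by more than $\beta$, we have $\sigma\le\tau$, and for $i\le l<j$
$$
\sigma\le\theta_i\le\theta_l+\beta,\qquad \theta_l\le\theta_{j-1}+\beta\le\tau+\beta.
$$
This proves the lemma.
\end{proof}

\begin{lem}
\label{estimate}
Let $f_1,\dots,f_m:[0,1]\to\mathbb C$ parameterize $(\sigma,\tau)$-polylines. Suppose that $F=f_1(t_1)+\dots+f_m(t_m)$ does not vanish on $[0,1]^m$, and let $A$ be a continuous argument of $F$. If $A(0,\dots,0)<\sigma+\eta$, then
$$
A(1,\dots,1)<\tau+\pi-\eta.
$$
\end{lem}

\begin{proof}
In each polyline give the $j$-th edge the label
$$
\lambda=\eta+\max\{\sigma,\alpha_1,\dots,\alpha_j\}.
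$$
By Definition~\ref{st}, all labels lie in the nonempty interval $[\sigma+\eta,\tau+\beta+\eta]$, and
\begin{equation}
\label{label}
0<\lambda-\alpha_j\le\beta+\eta<\pi.
\end{equation}
The labels do not decrease along any of the polylines. Hence we can go from $(0,\dots,0)$ to $(1,\dots,1)$ by traversing one edge at a time, with the other $m-1$ parameters fixed, in non-decreasing order of labels.

We claim that $A<\lambda$ while an edge with label $\lambda$ is traversed. At the start of the edge this holds by the hypothesis or by the claim for the preceding edge. Along the edge $F$ moves in the direction $\alpha_j$, and at unit speed the derivative of $A$ is $\sin(\alpha_j-A)/|F|$. By~\eqref{label} this is negative whenever $A=\lambda$, so $A$ cannot reach $\lambda$ from below. The claim follows, and at the end $A<\tau+\beta+\eta=\tau+\pi-\eta$.
\end{proof}

\section{Proof of Theorem~\ref{sep}}

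From now on $\beta=-\min\{\aco K,\aco L\}$ and $M=K+L$. Take $x\notin M$, and let $A(y,z)$ be a continuous argument of $y+z-x$ on $K\times L$. Write
$$
\min A=A(c,d)=\sigma,\qquad \max A=A(a,b)=\tau+\pi.
$$
For $y\in K$ near $c$ we have $A(y,d)\in[\sigma,\sigma+\pi]$, and therefore
$$
\Imag\bigl(e^{-\mathrm i\sigma}(y-c)\bigr)=\Imag\bigl(e^{-\mathrm i\sigma}(y+d-x)\bigr)\ge0.
$$
So $\sigma$ is a support slope of $K$ at $c$, and likewise of $L$ at $d$. Near $(a,b)$ the values of $A$ lie in $[\tau,\tau+\pi]$, so in the same way $\tau$ is a support slope of $K$ at $a$ and of $L$ at $b$.

If $\tau>\sigma+\beta$, Lemma~\ref{arc} gives $(\sigma,\tau)$-polylines $f_1$ from $c$ to $a$ in $K$ and $f_2$ from $d$ to $b$ in $L$. Lemma~\ref{estimate}, applied to $f_1$ and $f_2-x$, then gives $A(a,b)<\tau+\pi-\eta$, which is false. Hence the range of $A$ has length $\tau+\pi-\sigma\le\pi+\beta$. This leaves an open angle of measure $\pi-\beta$ with apex $x$ and with no points of $M$. \qed

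\begin{rem}
The separation theorem of~\cite{kar2010} gives a \emph{closed} angle of measure $\pi-\beta$ for a single polygon $K$ with $\aco K=-\beta>-\pi$. We do not need it, but it follows by running the above proof without $L$ and excluding $\tau=\sigma+\beta$ as well. The only new case is $j<i$ in the proof of Lemma~\ref{arc}. Then~\eqref{chain} consists of equalities, so the edges $e_j,\dots,e_{i-1}$ leading from $a$ to $c$ have slopes in $[\tau-\beta,\tau]$. As $y$ runs along them, $\Imag(e^{-\mathrm i\tau}(y-x))$ starts at zero and does not increase. So $A$ avoids $(\tau,\tau+\pi)$ and cannot get from $\tau+\pi$ to $\sigma\le\tau$, a contradiction.
\end{rem}

\section{Proof of Theorem~\ref{main}}

First we check that $M$ is a simple polygon. By Theorem~\ref{sep} every point outside $M$ is the origin of a ray missing $M$, so the complement of $M$ is connected. Triangulating $K$ and $L$ shows that $M$ is a finite union of convex polygons. Thus $\partial M$ is a finite union of segments. Since it separates the plane, it contains a simple closed polyline, which bounds a simple polygon $D$. The complement of $M$ is connected, unbounded and disjoint from $\partial D$, so $D\subseteq M$. The open connected set $\inte K+\inte L$ misses $\partial D$ and is dense in $M$. It therefore meets $D$, and so lies in $D$. Hence $M=D$.

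Now let $v_i$, $e_i$, $\theta_i$ refer to $M$, and suppose that $\aco M<-\beta$. Among the arcs with rotation less than $-\beta$ choose one with the fewest edges, and number them $e_0,\dots,e_k$. Put $\sigma=\theta_k$ and $\tau=\theta_0$, so that $\tau>\sigma+\beta$. Minimality gives
\begin{equation}
\label{middle}
\sigma<\tau-\beta\le\theta_i\le\sigma+\beta<\tau\qquad(0<i<k).
\end{equation}

Let $p$ and $q$ be the midpoints of $e_0$ and $e_k$, and write
$$
p=a+b,\quad q=c+d,\qquad a,c\in K,\quad b,d\in L.
$$
The number $\sigma$ is a support slope of $M$ at $q$. Since $K+d$ and $c+L$ lie in $M$, it is also a support slope of $K$ at $c$ and of $L$ at $d$. Similarly, $\tau$ is a support slope at $a$ and at $b$. By Lemma~\ref{arc} there are $(\sigma,\tau)$-polylines $f_1$ from $c$ to $a$ in $K$ and $f_2$ from $d$ to $b$ in $L$.

The observer will walk just outside $M$, parallel to the chosen arc. For $1\le i\le k$ let $w_i$ be the point on the outward bisector at $v_i$ that lies at distance $\varepsilon$ to the right of the lines of both $e_{i-1}$ and $e_i$. For small $\varepsilon>0$ the polyline $w_1\dots w_k$ (a point if $k=1$) misses $M$, and its edge $w_iw_{i+1}$ has slope $\theta_i$. Parameterize it backwards by $w(t)$, with $w(0)=w_k$ and $w(1)=w_1$. Then $f_3=-w$ has slopes $\theta_{k-1},\dots,\theta_1$, so by~\eqref{middle} it is a third $(\sigma,\tau)$-polyline.

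As $M$ is a disc, $z-w(t)$ has a continuous argument $A(z,t)$ on $M\times[0,1]$. Let us compare $A(p,1)$ with $A(q,0)$. Move $z$ along the arc from $p$ to $q$. The observer $w$ waits at $w_1$ while $z$ is on $e_0$, runs along $w_iw_{i+1}$ while $z$ runs along $e_i$ for $0<i<k$, and waits at $w_k$ while $z$ is on $e_k$. During stage $i$ the vector $z-w$ points strictly to the left of $\theta_i$, so
$$
A\in(\theta_i,\theta_i+\pi)+2\pi N_i
$$
for some integer $N_i$. The intervals of consecutive stages overlap, and $|\theta_{i+1}-\theta_i|<\pi$, so all the $N_i$ are equal. We normalize $A$ to make them zero. Then
$$
A(q,0)\in(\sigma,\sigma+\pi),\qquad A(p,1)\in(\tau,\tau+\pi).
$$
As $\varepsilon\to0$, the vectors $q-w_k$ and $p-w_1$ tend to $q-v_k$ and $p-v_1$, which have arguments $\sigma$ and $\tau+\pi$. So for small $\varepsilon$
$$
A(q,0)<\sigma+\eta,\qquad A(p,1)>\tau+\pi-\eta.
$$
This contradicts Lemma~\ref{estimate}, applied to $f_1,f_2,f_3$ and the argument $A(f_1(t_1)+f_2(t_2),t_3)$ of their sum. Therefore $\aco M\ge-\beta$. \qed

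\end{document}
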